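\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Order}{\mathcal{O}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\dist}{dist}

\title[X-ray tomography by the second variation]{X-ray tomography in low regularity by the second variation of energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
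\keywords{Geodesic X-ray transform, non-smooth geometry, second variation}
\subjclass[2020]{44A12, 53C22, 53C65}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ilmavirta and Kykk\"anen that a Lipschitz function on a simple $C^{1,1}$ manifold is determined by its integrals over geodesics, as is a Lipschitz one-form up to gauge. The proof consists of a Taylor expansion of the energy of a geodesic and an integration by parts in a domain of~$\R^{2n}$. It needs no curvature, no calculus on the sphere bundle and no smoothing of the metric. It uses only one of the three conditions that define simplicity, and the one-form need not vanish on the boundary.
\end{abstract}

\maketitle

\section{Introduction}

How much geometry does it take to see that the geodesic X-ray transform is injective?
Ilmavirta and Kykk\"anen~\cite[Theorem~1]{IK23} proved injectivity on functions, and injectivity up to gauge on one-forms, for simple metrics of class~$C^{1,1}$.
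They start from the Pestov identity of smooth geometry and carry it over to the rough metric.
This calls for horizontal and vertical derivatives, their commutators, curvature and several Sobolev spaces on a non-smooth sphere bundle.
It also calls for a limit along a sequence of smooth metrics, each with a sphere bundle of its own.

We give a direct proof in which none of these objects appear and no result of smooth integral geometry is quoted.
The positivity that drives it comes from the fact that geodesics minimize length.
Throughout, $M\subset\R^n$ is the closed unit ball, $n\ge2$, and~$g$ is a Riemannian metric on~$M$ of class~$C^{1,1}$, meaning that its first derivatives are Lipschitz.

\begin{theorem}
\label{thm:main}
Suppose that~$(M,g)$ is a simple~$C^{1,1}$ manifold in the sense of~\cite{IK23}, or more generally that it has unique geodesics in the sense of definition~\ref{def:unique}.
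\begin{enumerate}[(1)]
\item\label{main-1} The only Lipschitz function~$f$ on~$M$ whose integral over every maximal geodesic vanishes is $f=0$.
\item\label{main-2} The integral of a Lipschitz one-form~$h$ on~$M$ over every maximal geodesic vanishes exactly when $h=\der p$ for some $p\in C^{1,1}(M)$ with $p|_{\partial M}=0$.
\end{enumerate}
\end{theorem}

The idea is as follows.
Let $u(x,\xi)$ be the integral of $f+h$ along the geodesic that comes from the boundary and arrives at~$x$ with momentum~$\xi$.
Move every geodesic in the direction~$\partial_\xi u$.
The end points stay fixed, so the second variation of the energy is non-negative.
On the other hand, its average over all geodesics is a negative multiple of~$\int_M f^2\,\der V_g$.
Hence $f=0$, and the case of equality gives $\der h=0$.

\begin{remark}
Three hypotheses of~\cite[Theorem~1]{IK23} are not needed in theorem~\ref{thm:main}.
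Two of them belong to the definition of simplicity, which we recall in section~\ref{sec:prelim}.
The third is $h|_{\partial M}=0$, which was expected to be superfluous in~\cite[Remark~3]{IK23}.
\end{remark}

\subsection{Related results}

On smooth simple manifolds the result goes back to Mukhometov~\cite{Muk77} for functions and to Anikonov and Romanov~\cite{AR97} for one-forms.
The underlying energy identity is now named after Pestov~\cite{PS88}.
For tensor fields of higher order see the recent preprint~\cite{TT26}.

The only earlier proof we know for~$C^{1,1}$ metrics is that of~\cite{IK23}.
From it we keep the use of a Lipschitz integral function and of short geodesics at the boundary.
Its method was extended in~\cite{IK24} to~$C^{1,1}$ tensor fields in non-positive curvature.
There, as in our lemma~\ref{lma:boundary}, the boundary values are first removed by a potential.
For more regular metrics, injectivity on~$L^2$ and~$L^p$ is proved in~\cite{IKL23,KMS26} by reduction to the Lipschitz case of~\cite{IK23}.

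Our lemma~\ref{lma:pestov} is the Pestov identity in canonical coordinates, and several ideas around it are known in smooth geometry.
The curvature terms of the identity are read as an averaged index form in~\cite{DPSU07,PSU15}.
Guillarmou, Mazzucchelli and Tzou~\cite{GMT21} handle a non-smooth integral function by restricting its vertical gradient to single geodesics.
Energy identities for Hamiltonian transport equations were used by Anikonov and Amirov~\cite{AA83} and by Sharafutdinov~\cite{Sha96}.
Ivanov~\cite{Iva13} derived scalar injectivity from the minimizing property of geodesics by a different route, through a comparison of volumes.
What we add is a derivation of both the identity and the sign of its main term that works directly for a~$C^{1,1}$ metric.

\subsection{Preliminaries}
\label{sec:prelim}

The symbols $v\cdot w$, $\abs{v}$ and~$\nabla$ are Euclidean, while $\ip{v}{w}_g$ and~$\abs{v}_g$ refer to the metric on tangent vectors.
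Lengths of curves are measured with~$g$.
A one-form is identified with the vector of its coefficients, and repeated indices are summed.

We use Whitney's extension theorem~\cite[Chapter~VI, Theorem~4]{Ste70} in the following form.
If $K\subset\R^n$ is compact and $q\colon K\to\R$ and $k\colon K\to\R^n$ satisfy
\begin{equation}
\label{eq:whitney}
\abs{k(y)-k(x)}\le C\abs{y-x},
\qquad
\abs{q(y)-q(x)-k(x)\cdot(y-x)}\le C\abs{y-x}^2
\end{equation}
for all $x,y\in K$, then~$q$ extends to a function in $C^{1,1}(\R^n)$ with $\nabla q=k$ on~$K$.
With this and a cutoff we extend~$g$ to a~$C^{1,1}$ metric on~$\R^n$ that is Euclidean outside a compact set.
Its Christoffel symbols are bounded and Lipschitz.
Shortest curves between given points exist both in~$M$ and in~$\R^n$ by the Arzel\`a--Ascoli theorem.
Those in~$\R^n$ are geodesics by the classical argument of du Bois-Reymond, which only requires $g\in C^1$ (see e.g.~\cite{SS18}).

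Points of $T^*\R^n=\R^{2n}$ are written as $z=(x,\xi)$ and vectors in~$\R^{2n}$ as $Z=(Z_1,Z_2)$.
Let
\begin{equation}
H(x,\xi)=\tfrac12g^{ij}(x)\xi_i\xi_j,
\qquad
r=\sqrt{2H},
\qquad
J(Z_1,Z_2)=(Z_2,-Z_1),
\end{equation}
so that $J^T=J^{-1}=-J$.
Geodesics are the $x$-components of the solutions of $\dot z=J\nabla H(z)$, and~$r$ is their constant speed.
The flow~$\phi_t(z)$ of this equation exists for all times and is locally Lipschitz in~$(t,z)$ by Gr\"onwall's inequality.
The Hessian~$H''$ exists almost everywhere by Rademacher's theorem, and it is symmetric and locally bounded.

Each~$\phi_t$ is locally bi-Lipschitz and so preserves null sets.
By Fubini's theorem, a property that holds almost everywhere therefore holds, for almost every~$z$, at~$\phi_t(z)$ for almost every~$t$.
In particular, let~$G$ be locally Lipschitz on~$\R^{2n}$.
For almost every~$z$ and then almost every~$t$, the map~$\phi_t$ is differentiable at~$z$ and~$G$ is differentiable at~$\phi_t(z)$.
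For such~$z$ and all $t_0,t_1\in\R$, dominated convergence gives
\begin{equation}
\label{eq:under-integral}
\nabla_z\int_{t_0}^{t_1}G(\phi_t(z))\,\der t
=
\int_{t_0}^{t_1}A(t)^T\nabla G(\phi_t(z))\,\der t,
\qquad
A(t)\coloneqq D\phi_t(z).
\end{equation}
Taking for~$G$ the components of~$J\nabla H$, we see that~$A(t)$ exists for all~$t$ and is the locally Lipschitz solution of
\begin{equation}
\label{eq:linearized-flow}
\dot A=JH''(\phi_t(z))A,
\qquad
A(0)=\mathrm{Id}.
\end{equation}
Since~$JH''$ has zero trace, $\det A=1$.
Thus the flow preserves the Lebesgue measure~$\der z$, as in Liouville's theorem.

\begin{definition}[Unique geodesics]
\label{def:unique}
We say that~$(M,g)$ \emph{has unique geodesics} if for all $x,y\in M$ exactly one geodesic~$\gamma_{xy}$ runs from~$x$ to~$y$ in~$\Int(M)$, end points excepted, and its length~$\ell(x,y)$ is continuous on $M\times M$.
Here~$\gamma_{xx}$ is understood to be the constant curve.
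\end{definition}

This is condition~B2 in the definition of a simple~$C^{1,1}$ manifold in~\cite{IK23}.
That definition also asks that an integrated index form be coercive~(B1) and that the squared exit time be Lipschitz~(B3).
We will use neither.

\section{Proof of theorem~\ref{thm:main}}

From now on~$(M,g)$ has unique geodesics.
We state five lemmas and deduce the theorem from them.
The first two are proved in section~\ref{sec:geodesics} and the other three in section~\ref{sec:phase-space}.

\begin{lemma}[Geodesics minimize]
\label{lma:minimize}
There is $\delta>0$ so that the following hold for all $x,y\in M$.
\begin{enumerate}[(1)]
\item\label{min-1} A geodesic of~$\R^n$ from~$x$ to~$y$ equals~$\gamma_{xy}$ if it has length at most~$\delta$ or if it is contained in~$M$.
\item\label{min-2} No curve in~$M$ from~$x$ to~$y$ is shorter than~$\gamma_{xy}$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Boundary determination]
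\label{lma:boundary}
Suppose that a Lipschitz function~$f$ and a Lipschitz one-form~$h$ on~$M$ both have vanishing integrals over all maximal geodesics.
Then $f|_{\partial M}=0$, and some $q\in C^{1,1}(M)$ satisfies $q=0$ and $\der q=h$ at all points of~$\partial M$.
\end{lemma}

We work in the bounded open set
\begin{equation}
\Omega=\{\,(x,\xi)\in\R^{2n} : x\in\Int(M),\ \tfrac12<r(x,\xi)<1\,\}.
\end{equation}
For $z\in\Omega$ write $\phi_t(z)=(x(t),\xi(t))$, and let $I_z=[\tau_-(z),\tau_+(z)]$ be the largest interval containing~$0$ on which $x(t)\in M$.
Lemma~\ref{lma:minimize}\ref{min-1} shows that $\abs{I_z}\le2\max\ell$ and
\begin{equation}
\label{eq:in-out}
x(t)\in\Int(M)\ \text{ if }t\in\Int(I_z),
\qquad
x(t)\notin M\ \text{ if }0<\dist(t,I_z)\le\delta.
\end{equation}
Staying in~$\Int(M)$ for a compact time interval and being outside~$M$ at a given time are open conditions on~$z$, so~$\tau_\pm$ are continuous on~$\Omega$.
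The substitution $(t,z)\mapsto(-t,\phi_t(z))$ is an involution of the set $\{z\in\Omega,\ t\in\Int(I_z)\}$ that preserves both the measure and~$\abs{I_z}$.
It gives a version of Santal\'o's formula: for $G\in L^\infty(\Omega)$,
\begin{equation}
\label{eq:santalo}
\int_\Omega\frac1{\abs{I_z}}\int_{I_z}G(\phi_t(z))\,\der t\,\der z
=
\int_\Omega G\,\der z.
\end{equation}

Let~$\Lip_0(I_z)$ consist of the Lipschitz maps $I_z\to\R^{2n}$ that vanish at both end points.
For almost every $z\in\Omega$ and all $Z,W\in\Lip_0(I_z)$ we define
\begin{equation}
LZ=-J\dot Z-H''Z,
\qquad
Q_z(Z,W)=\int_{I_z}\Big(LZ\cdot W+\ip{(LZ)_2}{(LW)_2}_g\Big)\,\der t.
\end{equation}
Here and below, functions on phase space are evaluated at~$\phi_t(z)$ when we work on~$I_z$.
Note that $(LZ)_2=\dot Z_1-(H''Z)_2$.

\begin{lemma}[Second variation]
\label{lma:second-variation}
For almost every $z\in\Omega$ the bilinear form~$Q_z$ is symmetric and non-negative.
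\end{lemma}

In the last two lemmas~$f$ and~$h$ are as in lemma~\ref{lma:boundary}, and in addition $h|_{\partial M}=0$.
Their extensions by zero are then Lipschitz on~$\R^n$.
We set
\begin{equation}
F=f\,r+h\cdot\partial_\xi H
\quad\text{on }\R^{2n},
\qquad
u(z)=\int_{\tau_-(z)}^0F(\phi_t(z))\,\der t
\quad\text{for }z\in\Omega.
\end{equation}
The function~$F$ is locally Lipschitz and vanishes for $x\notin\Int(M)$.
Along an orbit it equals $f\abs{\dot x}_g+h\cdot\dot x$, so its integral over every~$I_z$ is zero.

\begin{lemma}[Gradient of the integral function]
\label{lma:gradient}
The function~$u$ is locally Lipschitz in~$\Omega$, its gradient is bounded, and $J\nabla H\cdot\nabla u=F$ almost everywhere.
For almost every $z\in\Omega$ there is $Y_z\in\Lip_0(I_z)$ so that
\begin{equation}
Y_z=J\nabla u
\quad\text{and}\quad
LY_z=\nabla F
\quad\text{almost everywhere on }I_z.
\end{equation}
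\end{lemma}

\begin{lemma}[Pestov identity]
\label{lma:pestov}
Let $\chi(r)=(2r-1)(1-r)$.
There is a constant $c>0$ depending only on~$n$ so that
\begin{equation}
\label{eq:pestov}
\int_\Omega Q_z(Y_z,Y_z)\frac{\chi(r)}{\abs{I_z}}\,\der z
+
c(n-1)\int_Mf^2\,\der V_g
=0.
\end{equation}
\end{lemma}

\begin{proof}[Proof of theorem~\ref{thm:main}]
\ref{main-1}
Apply the lemmas with $h=0$.
Both terms in~\eqref{eq:pestov} are non-negative by lemma~\ref{lma:second-variation}, so $f=0$.

\ref{main-2}
Maximal geodesics have finite length and end on~$\partial M$, so the integrals of~$\der p$ vanish if $p|_{\partial M}=0$.
Conversely, suppose that the integrals of~$h$ vanish.
After subtracting the form~$\der q$ of lemma~\ref{lma:boundary} we may assume that $h|_{\partial M}=0$.
Apply the other lemmas with $f=0$.
Since $\chi(r)>0$ in~$\Omega$, identity~\eqref{eq:pestov} and lemma~\ref{lma:second-variation} give $Q_z(Y_z,Y_z)=0$ for almost every~$z$.
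The Cauchy--Schwarz inequality for~$Q_z$ then gives $Q_z(Y_z,Z)=0$ for all $Z\in\Lip_0(I_z)$.

Take $Z=(a,0)$.
As $F=h\cdot\partial_\xi H$ and $\partial_\xi F=g^{-1}h$, we have
\begin{equation}
\nabla F\cdot Z=(\partial_jh_i)\dot x^ia^j+h\cdot(H''Z)_2,
\qquad
\ip{\partial_\xi F}{(LZ)_2}_g=h\cdot\dot a-h\cdot(H''Z)_2.
\end{equation}
We add these, use $LY_z=\nabla F$ and integrate $h\cdot\dot a$ by parts to find
\begin{equation}
0=Q_z(Y_z,Z)=\int_{I_z}(\partial_jh_i-\partial_ih_j)\dot x^ia^j\,\der t.
\end{equation}
Since~$a$ is arbitrary, the function $G=\sum_j\abs{(\partial_jh_i-\partial_ih_j)g^{ik}\xi_k}$ vanishes almost everywhere on~$I_z$ for almost every~$z$.
By~\eqref{eq:santalo} it vanishes almost everywhere in~$\Omega$, and so $\der h=0$ almost everywhere in~$M$.

The extension of~$h$ by zero is thus a closed Lipschitz one-form on~$\R^n$.
By the Poincar\'e lemma it equals~$\der p$ for some $p\in C^{1,1}(\R^n)$.
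The function~$p$ is constant on the connected set $\R^n\setminus\Int(M)$, and we take this constant to be zero.
\end{proof}

\section{Lemmas on geodesics}
\label{sec:geodesics}

\begin{proof}[Proof of lemma~\ref{lma:minimize}]
\ref{min-1}
Let $\gamma,\sigma\colon[0,1]\to\R^n$ be geodesics of length at most $\delta_0\le1$ with the same end points, and let $w=\gamma-\sigma$.
The geodesic equation gives $\abs{\ddot w}\le C\delta_0(\abs{w}+\abs{\dot w})$, with~$C$ depending only on~$g$.
Since $w(0)=w(1)=0$, we also have $\norm{w}_\infty\le\norm{\dot w}_\infty\le\norm{\ddot w}_\infty$.
We fix~$\delta_0$ with $2C\delta_0<1$, and then $\gamma=\sigma$.

The function~$\ell$ is uniformly continuous and vanishes on the diagonal.
Hence there is $\delta\in(0,\delta_0]$ so that $\ell(x,y)\le\delta_0$ whenever $x,y\in M$ are joined in~$\R^n$ by a geodesic of length at most~$\delta$.
By the previous paragraph that geodesic is~$\gamma_{xy}$.

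Now consider a geodesic of any length from~$x$ to~$y$ contained in~$M$.
What we just proved applies to its short subarcs, so it meets~$\partial M$ at most at its end points.
It is therefore~$\gamma_{xy}$ by definition~\ref{def:unique}.

\ref{min-2}
Let~$\sigma$ be a shortest curve in~$M$ from~$x$ to~$y$, and consider a subarc of length at most~$\delta$.
A shortest curve in~$\R^n$ between the end points of the subarc is a geodesic of length at most~$\delta$, so it lies in~$M$ by~\ref{min-1}.
Thus the subarc is shortest also in~$\R^n$, and hence a geodesic.
It follows that~$\sigma$ is a geodesic, and $\sigma=\gamma_{xy}$ by~\ref{min-1}.
\end{proof}

\begin{proof}[Proof of lemma~\ref{lma:boundary}]
Let $x,y\in\partial M$ be distinct.
The geodesic~$\gamma_{xy}$ is maximal by lemma~\ref{lma:minimize}\ref{min-1}.
By lemma~\ref{lma:minimize}\ref{min-2} it is no longer than the line segment from~$x$ to~$y$, so $\ell=\ell(x,y)\le C\abs{y-x}$.
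As~$f$ and~$h$ are Lipschitz,
\begin{equation}
0=\int_{\gamma_{xy}}f=f(x)\ell+\Order(\ell^2),
\qquad
0=\int_{\gamma_{xy}}h=h(x)\cdot(y-x)+\Order(\ell^2),
\end{equation}
uniformly in~$x$ and~$y$.
Dividing the first equation by~$\ell$ and letting $y\to x$ gives $f(x)=0$.
The second one shows that~\eqref{eq:whitney} holds on $K=\partial M$ with $q=0$ and $k=h$, so Whitney's theorem provides the function~$q$.
\end{proof}

\section{Lemmas in phase space}
\label{sec:phase-space}

\subsection{The second variation}

We show that $Q_z(Z,Z)$ is the second variation of the energy in the direction~$Z_1$.

\begin{proof}[Proof of lemma~\ref{lma:second-variation}]
Fix $z\in\Omega$ so that~$H''$ exists and is symmetric at~$\phi_t(z)$ for almost every~$t$.
Symmetry of~$Q_z$ follows from $J^T=-J$ and an integration by parts.
For $Z=(a,b)$ we have $-J\dot Z\cdot Z=b\cdot\dot a-a\cdot\dot b$, and so
\begin{equation}
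\label{eq:Q-diagonal}
Q_z(Z,Z)=\int_{I_z}\Big(2b\cdot\dot a-H''Z\cdot Z+\abs{(LZ)_2}_g^2\Big)\,\der t.
\end{equation}
This is continuous in the norm of~$W^{1,2}(I_z)$, so it suffices to prove non-negativity for smooth~$Z$ with compact support in~$\Int(I_z)$.

Let $(y(t),\eta(t))=\phi_t(z)+\eps Z(t)$.
For small~$\abs{\eps}$ the curve~$y$ lies in~$M$ by~\eqref{eq:in-out}, and it has the same end points as the geodesic~$x$.
By lemma~\ref{lma:minimize} and the Cauchy--Schwarz inequality, its energy $E(\eps)=\frac12\int_{I_z}\abs{\dot y}_{g(y)}^2\,\der t$ satisfies $E(\eps)\ge E(0)$.
Completing the square gives
\begin{equation}
\tfrac12\abs{\dot y}_{g(y)}^2
=
\eta\cdot\dot y-H(y,\eta)+\tfrac12\abs{\dot y-\partial_\xi H(y,\eta)}_{g(y)}^2.
\end{equation}
Along the orbit $\nabla H=(-\dot\xi,\dot x)$.
Hence for almost every~$t$
\begin{align}
\eta\cdot\dot y
&=\xi\cdot\dot x+\eps(\xi\cdot\dot a+b\cdot\dot x)+\eps^2b\cdot\dot a,
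\\
H(y,\eta)
&=H(x,\xi)+\eps(-\dot\xi\cdot a+b\cdot\dot x)+\tfrac12\eps^2H''Z\cdot Z+o(\eps^2),
\\
\dot y-\partial_\xi H(y,\eta)
&=\eps(LZ)_2+o(\eps).
\end{align}
Because~$\nabla H$ is locally Lipschitz, the two remainders are $\Order(\eps^2)$ and~$\Order(\eps)$ uniformly in~$t$, so we may integrate the expansions by dominated convergence.
The terms linear in~$\eps$ combine to $\eps\frac{\der}{\der t}(\xi\cdot a)$, whose integral is zero.
By~\eqref{eq:Q-diagonal} we are left with
\begin{equation}
0\le E(\eps)-E(0)=\tfrac12\eps^2Q_z(Z,Z)+o(\eps^2),
\end{equation}
and so $Q_z(Z,Z)\ge0$.
\end{proof}

\subsection{The integral function}

A geodesic that leaves~$M$ stays outside for a while, and there~$F$ vanishes.
This lets us fix the limits of integration, so that the exit time is never differentiated.

\begin{proof}[Proof of lemma~\ref{lma:gradient}]
Fix $z\in\Omega$ and let $t_\pm=\tau_\pm(z)\pm\delta/2$.
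For~$w$ near~$z$ we have $\abs{\tau_\pm(w)-\tau_\pm(z)}<\delta/2$.
Then $I_w\subset[t_-,t_+]$, and~\eqref{eq:in-out} shows that $F(\phi_s(w))=0$ for $s\in[t_-,t_+]\setminus I_w$.
Therefore, for $t\in\Int(I_w)$,
\begin{equation}
\label{eq:fixed-limits}
u(\phi_t(w))=\int_{t_-}^tF(\phi_s(w))\,\der s
\qquad\text{and}\qquad
0=\int_{t_-}^{t_+}F(\phi_s(w))\,\der s.
\end{equation}
The times~$t_\pm$ are bounded independently of~$z$.
Taking $t=0$ thus shows that~$u$ is Lipschitz near~$z$ with a constant independent of~$z$.
Differentiating in~$t$ gives $J\nabla H\cdot\nabla u=F$ wherever~$u$ is differentiable.

For almost every~$z$, formula~\eqref{eq:under-integral} holds with $G=F$, equation~\eqref{eq:linearized-flow} holds, and~$u$ is differentiable at~$\phi_t(z)$ for almost every $t\in I_z$.
For such~$z$ we define a Lipschitz map $P\colon I_z\to\R^{2n}$ by
\begin{equation}
\label{eq:P}
A(t)^TP(t)=\int_{\tau_-(z)}^tA(s)^T\nabla F(\phi_s(z))\,\der s.
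\end{equation}
Clearly $P(\tau_-(z))=0$.
Differentiate~\eqref{eq:fixed-limits} with respect to~$w$ at $w=z$, noting that $\nabla F(\phi_s(z))=0$ for $s\in[t_-,t_+]\setminus I_z$.
The first identity gives $P(t)=\nabla u(\phi_t(z))$ for almost every $t\in I_z$, and the second gives $P(\tau_+(z))=0$.

Finally, $\dot A^T=-A^TH''J$ by~\eqref{eq:linearized-flow}, so differentiating~\eqref{eq:P} in~$t$ gives $\dot P-H''JP=\nabla F$.
This is the equation $LY_z=\nabla F$ for $Y_z\coloneqq JP$.
\end{proof}

\subsection{The Pestov identity}

It remains to average over all geodesics.

\begin{proof}[Proof of lemma~\ref{lma:pestov}]
By lemma~\ref{lma:gradient}, for almost every~$z$ we have
\begin{equation}
Q_z(Y_z,Y_z)=\int_{I_z}\Big(\nabla F\cdot J\nabla u+\abs{\partial_\xi F}_g^2\Big)\,\der t.
\end{equation}
The bounded vector field~$J\nabla u$ is divergence-free in the sense of distributions, since~$J$ is antisymmetric.
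The function~$\chi(r)F$ is Lipschitz on~$\overline\Omega$ and vanishes on~$\partial\Omega$, so it lies in~$W^{1,2}_0(\Omega)$ and can be used as a test function.
As $\nabla r\cdot J\nabla u=-r^{-1}J\nabla H\cdot\nabla u=-F/r$, we get
\begin{equation}
0=\int_\Omega\nabla(\chi(r)F)\cdot J\nabla u\,\der z
=\int_\Omega\Big(\chi(r)\nabla F\cdot J\nabla u-\chi'(r)\frac{F^2}{r}\Big)\,\der z.
\end{equation}
Since~$r$ is constant along orbits, these two identities and~\eqref{eq:santalo} give
\begin{equation}
\label{eq:averaged}
\int_\Omega Q_z(Y_z,Y_z)\frac{\chi(r)}{\abs{I_z}}\,\der z
=
\int_\Omega\Big(\chi'(r)\frac{F^2}{r}+\chi(r)\abs{\partial_\xi F}_g^2\Big)\,\der z.
\end{equation}

We compute the right-hand side for each fixed~$x$ in polar coordinates.
Write $\xi=rg^{1/2}\theta$ with $\theta\in S^{n-1}$, and let $k=g^{-1/2}h$.
Then
\begin{equation}
\der\xi=\sqrt{\det g}\,r^{n-1}\,\der r\,\der\theta,
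\qquad
F=r(f+k\cdot\theta),
\qquad
\abs{\partial_\xi F}_g=\abs{f\theta+k}.
\end{equation}
The mean values of $(f+k\cdot\theta)^2$ and $\abs{f\theta+k}^2$ over~$S^{n-1}$ are $f^2+\abs{k}^2/n$ and $f^2+\abs{k}^2$.
Let
\begin{equation}
c=\abs{S^{n-1}}\int_{1/2}^1\chi(r)r^{n-1}\,\der r,
\qquad\text{so that}\qquad
\abs{S^{n-1}}\int_{1/2}^1\chi'(r)r^n\,\der r=-nc.
\end{equation}
The right-hand side of~\eqref{eq:averaged} is therefore
\begin{equation}
c\int_M\Big(-nf^2-\abs{k}^2+f^2+\abs{k}^2\Big)\,\der V_g
=
-c(n-1)\int_Mf^2\,\der V_g,
\end{equation}
which proves~\eqref{eq:pestov}.
\end{proof}

\end{document}
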